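\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newcommand{\cE}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\ensuremath{(\mathrm W_\Phi)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Every reversible Markov chain beyond the boundary of the central limit theorem has compound Poisson partial limits}}
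\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each mixing rate slower than exponential, Bradley constructed a strictly stationary, reversible Markov chain with finite second moments whose partial sums have a non-normal partial limit law. We show that no special construction is needed. For \emph{every} ergodic reversible chain without a spectral gap, a generic square-integrable function has among its partial limit laws all Poisson sums of exponential random variables, and all their convolutions with normal laws. This family cannot be enlarged, even under mixing rates arbitrarily close to exponential. Under any stronger moment condition of Orlicz type, the same conclusion holds exactly when a certain weak Poincar\'e inequality fails; when the inequality holds, so does the central limit theorem. We also determine, for each mixing rate, exactly which normalizing constants can occur in Bradley's theorem.
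\end{abstract}

\textbf{Keywords:}\ \ reversible Markov chain; strong mixing; absolute regularity; partial limit law; capacity; Baire category
\medskip

\textbf{AMS 2020 Mathematics Subject Classifications:}\ \ 60J05, 60J10, 60G10, 60F05

\section{Introduction}
\label{sc1}

Throughout, a ``Markov chain'' is a strictly stationary Markov chain $(\xi_k,k\in\Z)$ with real values. This covers every standard Borel state space, after a coding.
\smallskip

If a reversible chain is absolutely regular at an exponential rate, then a finite second moment is enough for the central limit theorem (CLT). That follows from work of Roberts, Rosenthal and Tweedie \cite{RR,RT}. Bradley \cite[Theorem 3.3]{B24} proved that no slower rate will do. Given any slower rate, he superposed independent three-state chains to get a reversible chain that has finite second moments and mixes at least that fast. Its partial sums $S_n$ dissipate on the scale $n^{1/2}$, and along a subsequence, suitably normalized, they converge to a Poisson sum of Laplace random variables. Hence no normalization gives a CLT.
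\smallskip

Is that behavior a peculiarity of the construction? Cuny and Lin \cite{CL26} recently showed that every ergodic reversible chain without a spectral gap carries a centered square-integrable function for which $n^{-1/2}S_n$ is not tight. That rules out one normalization, but it does not produce a non-normal limit. This paper answers the following three questions.
\smallskip

\emph{Which chains?} Our main result, Theorem \ref{main}, shows that every ergodic reversible chain without a spectral gap becomes a counterexample of Bradley's kind after a generic one-to-one relabeling of its states. Its partial limit laws include an explicit three-parameter family that does not depend on the chain. No mixing or irreducibility is assumed. The theorem also treats stronger moment conditions, and for each of them it gives a necessary and sufficient condition on the individual chain.
\smallskip

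\emph{Which limit laws?} Theorem \ref{family} shows that the three-parameter family is the largest possible. In particular, the law found by Bradley need not occur.
\smallskip

\emph{Which normalizing constants?} Theorem \ref{norming} attaches to each mixing rate an explicit sequence $\tau_n\to\infty$. Constants $b_n$ can serve in Bradley's theorem if and only if, along a subsequence, they are of larger order than $n^{1/2}$ and of smaller order than $(n\tau_n)^{1/2}$.
\smallskip

Section \ref{sc2} fixes notations and reviews earlier work, and Section \ref{sc3} states the results. Section \ref{sc4} develops a way of computing partial limit laws. Section \ref{sc5}, the core of the paper, finds building blocks inside an arbitrary chain. Section \ref{sc6} collects the remaining tools. Theorem \ref{main} is proved in Section \ref{sc7}, and the other two theorems in Section \ref{sc8}.

\section{Mixing conditions and Markov chains}
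\label{sc2}

\begin{notations}
\label{nt2.1}
From now on, $\xi:=(\xi_k,k\in\Z)$ is a Markov chain that is \emph{reversible} and \emph{ergodic} (in the sense of ergodic theory). Its marginal law is $\pi$, and its transition operator $P$ is a self-adjoint contraction of $L^2(\pi)$. We write
\[
\pi(u):=\int u\,d\pi,\qquad \var u:=\|u-\pi(u)\|_2^2,\qquad S_nf:=\sum_{k=1}^nf(\xi_k).
\]
A function $f$ is ``centered'' if it is real and $\pi(f)=0$. The centered functions in $L^2(\pi)$ form the space $L^2_0$. The arrow $\Rightarrow$ denotes convergence in distribution. Point masses count as normal laws.

By the Markov property \cite[Theorem 7.3]{B07}, the coefficients of strong mixing and absolute regularity are
\begin{align*}
\alpha(n)&=\sup_{A,B\subset\R}|\bbP(\xi_0\in A,\ \xi_n\in B)-\pi(A)\pi(B)|,\\
\beta(n)&=\sup_{D\subset\R^2}|\bbP((\xi_0,\xi_n)\in D)-(\pi\times\pi)(D)|,
\end{align*}
where, as everywhere below, sets are Borel sets. One has $2\alpha(n)\le\beta(n)$.
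\end{notations}

\begin{notations}
\label{nt2.2}
(A) Put $\Delta:=I-P$ and $\nabla u:=u(\xi_1)-u(\xi_0)$. The Dirichlet form is
\[
\cE(u,w):=\langle\Delta u,w\rangle=\tfrac12\E\bigl[\nabla u\,\overline{\nabla w}\bigr],\qquad \cE(u):=\cE(u,u).
\]
The chain has a ``spectral gap'' if for some $c>0$ one has $\cE(u)\ge c\var u$ for all $u$. This concerns only the spectrum of $P$ near $+1$.

(B) By ergodicity, $\Delta u=0$ only for constant $u$. So for $f\in L^2_0$, both $e^{-r\Delta}f$ and $r^{-1}\sum_{k=0}^{r-1}P^kf$ tend to $0$ in $L^2$ as $r\to\infty$. If $f$ is bounded, then
\begin{equation}
\label{cob}
f-r^{-1}\sum_{k=0}^{r-1}P^kf=\Delta w\quad\text{for a bounded real function }w.
\end{equation}
Hence such functions $\Delta w$ are dense in $L^2_0$. Testing against them gives the following:
\begin{equation}
\label{weak}
\text{If $|u_j|\le1$ and $\cE(u_j)\to0$, then $u_j-\pi(u_j)\to0$ weakly in $L^2$.}
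\end{equation}

(C) For $\delta>0$ define
\[
\omega(\delta):=\sup\{\|u-\pi(u)\|_2:\ u\text{ complex},\ |u|\le1,\ \cE(u)\le\delta\}.
\]
Borrowing a term from ergodic theory \cite{JS}, we call the chain ``strongly ergodic'' if $\omega(\delta)\to0$ as $\delta\to0$.
\end{notations}

\begin{lemma}
\label{jensen}
Suppose $u$ is real, $|u|\le1$, $V:=\var u>0$, and $\cE(u)\le V/2$. Then
\[
V\exp(-4m\,\cE(u)/V)\le4\alpha(m)\quad\text{for all }m\in\N.
\]
In particular, strong mixing implies strong ergodicity.
\end{lemma}

\begin{proof}
Let $u_0:=u-\pi(u)$. Jensen's inequality for the spectral measure of $u_0$, and the covariance inequality for bounded variables, give
\[
V(1-\cE(u)/V)^{2m}\le\langle P^{2m}u_0,u_0\rangle\le4\alpha(2m)\le4\alpha(m).
\]
Now use $1-x\ge e^{-2x}$ on $[0,1/2]$. For the last assertion, note that real functions with $|u_j|\le1$, $\cE(u_j)\to0$ and $\var u_j\ge\eps>0$ would force $4\alpha(m)\ge\eps$ for all $m$.
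\end{proof}

\begin{remark}
\label{KV}
For $f\in L^2_0$ put
\[
\|f\|_{-1}:=\sup\{|\pi(fw)|:\ w\text{ bounded and real},\ \cE(w)\le1\}.
\]
We shall use the following theorem of Kipnis and Varadhan \cite{KV}.
\smallskip

\noindent\emph{If $\|f\|_{-1}<\infty$, then $n^{-1/2}S_nf\Rightarrow N(0,\sigma^2)$, where $\sigma^2=\int\frac{1+x}{1-x}\,\rho_f(dx)<\infty$ and $\rho_f$ is the spectral measure of $f$ for $P$.}
\smallskip

Here $\sigma^2=0$ only if $Pf=-f$. In that case $f(\xi_{k+1})=-f(\xi_k)$ a.s., so the sums $S_nf$ are tight.
\end{remark}

\begin{remark}
\label{history}
(A) Without reversibility, the CLT can fail under finite second moments and arbitrarily fast absolute regularity \cite{B83}. Reversible counterexamples with power-type rates are implicit in the paper of Doukhan, Massart and Rio \cite{DMR}. After \cite{B24}, Bradley \cite{B25} constructed further reversible chains with the same partial limit law, which are bounded or satisfy stronger tail conditions. All of these results assert the existence of particular chains.

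(B) For a given reversible chain, the known negative results concern particular normalizations. Cuny and Lin \cite{CL25} identified exponential rates as the borderline before \cite{B24} appeared, normalizing by the standard deviation; see \cite[Remark 2.9]{B25}. The result of theirs quoted in Section \ref{sc1} is \cite[Theorem 3.1 and Corollary 3.2]{CL26}. Brown, Rosenthal and Zhou \cite{BRZ} proved, for $\phi$-irreducible aperiodic reversible chains and $f\in L^2_0$, that tightness of $n^{-1/2}S_nf$ forces a finite asymptotic variance. When that variance is infinite, a CLT can still hold under another normalization \cite{ZWV}.

(C) The criterion in Theorem \ref{main} is a weak Poincar\'e inequality in the sense of R\"ockner and Wang \cite{RW}, who related such inequalities to rates of convergence. Sufficient conditions for the CLT were derived from such inequalities in \cite{CCG} and \cite{ALPW}.
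\end{remark}

\section{Formulation of the main results}
\label{sc3}

\begin{notations}
\label{nt3.1}
(A) A probability measure $\mu$ on $\R$ is a ``partial limit law'' for $f$ if
\begin{equation}
\label{partial}
(S_{n_j}f-a_j)/b_j\Rightarrow\mu
\end{equation}
for some integers $n_j\to\infty$, real numbers $a_j$, and positive numbers $b_j\to\infty$. If one can take $a_j=0$, we add the words ``without centering''. Both sets of laws are weakly closed, by a diagonal argument.

By the Theorem of Types, a non-normal partial limit law excludes convergence to $N(0,1)$ under every normalization. In view of Remark \ref{KV}, it also implies $\|f\|_{-1}=\infty$.

(B) As in \cite{B24}, ``complete dissipation'' for $f$ means that
\begin{equation}
\label{diss}
\lim_{n\to\infty}\ \sup_{r\in\R}\ \bbP\bigl(|n^{-1/2}S_nf-r|<b\bigr)=0\quad\text{for each }b>0.
\end{equation}
It implies $n^{-1}\E(S_nf)^2\to\infty$, and it forces $b_j/n_j^{1/2}\to\infty$ in (\ref{partial}).

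(C) For $s\ge0$, $a\ge0$ and $x\in\R$, let $\mu_{s,a,x}$ be the law of
\[
(2s)^{1/2}Z+x\Bigl(\sum_{k=1}^NT_k-a\Bigr).
\]
Here $Z$ is $N(0,1)$, $N$ is Poisson with mean $a$, the $T_k$ are exponential with mean $1$, and all are independent. The characteristic function is
\begin{equation}
\label{mu}
\hat\mu_{s,a,x}(t)=\exp\Bigl(-st^2-\frac{a\,t^2x^2}{1-itx}\Bigr).
\end{equation}
This law is non-normal when $ax\ne0$. The law $\mu_{\rm P1sL}$ of \cite{B24} has characteristic function $\exp(-t^2/(1+t^2))$. Its L\'evy measure charges both half lines, so it is not a translate of any $\mu_{s,a,x}$.
\end{notations}

\begin{notations}
\label{nt3.2}
A ``moment function'' is a convex function $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$, $\Phi(1)=1$, and $\Phi(x)/x^2$ is nondecreasing on $[1,\infty)$. Put
\[
\|f\|_\Phi:=\inf\{c>0:\pi(\Phi(|f|/c))\le1\},\qquad H(v):=v\,\Phi^{-1}(1/v)\quad(0<v\le1),
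\]
and $H(0):=0$. Let $\X_\Phi$ be the set of centered $f$ with $\pi(\Phi(c|f|))<\infty$ for all $c>0$. It is a Banach space under $\|\cdot\|_\Phi$, and the centered simple functions are dense in it \cite{RaoRen}. A property holds for ``generic'' $f$ if it holds on a dense $G_\delta$ subset of $\X_\Phi$.

The chain satisfies condition \W\ if there exists $c_0>0$ such that
\begin{equation}
\label{WPhi}
\cE(u)\ \ge\ c_0\,H(\var u)^2\quad\text{for every real function $u$ with $|u|\le1$}.
\end{equation}
The setting of \cite{B24} is $\Phi(x)=x^2$. Then $\X_\Phi=L^2_0$, $H(v)=v^{1/2}$, and \W\ says that the chain has a spectral gap.
\end{notations}

The main result is Part (II) of the next theorem. Part (I) shows that its hypothesis cannot be weakened for any chain.

\begin{theorem}
\label{main}
Let $\xi$ be any ergodic reversible Markov chain, and let $\Phi$ be any moment function.
\smallskip

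(I) Suppose \W\ holds. Then for every centered $f$ with $\|f\|_\Phi<\infty$ and $Pf\ne-f$, there exist constants $b_n\to\infty$ such that $S_nf/b_n\Rightarrow N(0,1)$.
\smallskip

(II) Suppose \W\ fails. Then a generic $f\in\X_\Phi$ has the following properties:

\noindent(i) $f$ is one-to-one on a set of $\pi$-measure $1$, so that $(f(\xi_k),k\in\Z)$ is itself a reversible Markov chain, with the same mixing coefficients as $\xi$;

\noindent(ii) the complete dissipation (\ref{diss}) holds;

\noindent(iii) every law $\mu_{s,a,x}$ is a partial limit law for $f$, without centering;

\noindent(iv) if $\xi$ is not strongly ergodic, then so is every probability measure on $\R$.
\end{theorem}

The criterion can be read off from the mixing rate, provided $-1$ is not in the spectrum of $P$. That proviso holds, for example, if the holding probabilities are bounded away from $0$.

\begin{corollary}
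\label{rates}
Suppose $-1$ is not in the spectrum of $P$.

\noindent(a) Let $\Phi(x)=x^2(1+\log^+x)^\gamma$, $\gamma\ge0$. Then \W\ holds if and only if $\alpha(n)=O(\exp(-cn^{1/(1+\gamma)}))$ for some $c>0$.

\noindent(b) Let $\Phi(x)=x^q$, $q>2$. Then \W\ holds if and only if $\alpha(n)=O(n^{-q/(q-2)})$.

Thus in each case, the conclusion of Theorem \ref{main}(II) holds for every such chain that does not mix at the stated rate.
\end{corollary}

\begin{notations}
\label{nt3.5}
Call a sequence $(\zeta_n,n\in\N)$ of positive numbers a ``subexponential rate'' if $\zeta_n\to0$ and $e^{cn}\zeta_n\to\infty$ for every $c>0$. These are the hypotheses of \cite[Theorem 3.3]{B24}. Put $\zeta_0:=1$ and
\[
K(\tau):=\sup_{m\ge0}\ e^{-m/\tau}/\zeta_m\qquad(\tau>0).
\]
This function is finite, nondecreasing and at least $1$. It is continuous, since $\log K$ is a convex function of $1/\tau$. Define $\tau_n$ by
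\begin{equation}
\label{tau}
\tau_nK(\tau_n)=n.
\end{equation}
Then $\tau_n\to\infty$.
\end{notations}

\begin{theorem}
\label{family}
For every subexponential rate $(\zeta_n)$ there is a countable-state reversible Markov chain with $\beta(n)\le\zeta_n$ for all $n$, and without a spectral gap, that has the following property: every partial limit law of every $f\in L^2_0$ is a translate of some $\mu_{s,a,x}$.

There is also an absolutely regular reversible chain with this property for which \W\ fails for every moment function $\Phi$.
\end{theorem}

\begin{theorem}
\label{norming}
Let $(\zeta_n)$ be a subexponential rate.
\smallskip

(I) If a reversible Markov chain satisfies $\alpha(n)\le\zeta_n$ for all $n$, then $S_nf/(n\tau_n)^{1/2}\to0$ in probability for every $f\in L^2_0$.
\smallskip

(II) For positive numbers $b_n\to\infty$, the following are equivalent:

\noindent(a) Along some subsequence, $b_n/n^{1/2}\to\infty$ and $b_n/(n\tau_n)^{1/2}\to0$.

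\noindent(b) There is a countable-state reversible Markov chain $X$ with $\E X_0=0$, $\E X_0^2<\infty$ and $\beta_X(n)\le\zeta_n$ for all $n$, whose partial sums satisfy (\ref{diss}), such that $b_n^{-1}\sum_{k=1}^nX_k\Rightarrow\mu_{\rm P1sL}$ along a subsequence.

\noindent(c) There are a reversible Markov chain $X$ with $\E X_0^2<\infty$ and $\alpha_X(n)\le\zeta_n$ for all $n$, and real numbers $a_n$, such that $b_n^{-1}(\sum_{k=1}^nX_k-a_n)$ converges in distribution to a non-normal law along a subsequence.
\end{theorem}

\begin{remark}
The choice $b_n=n^{1/2}\tau_n^{1/4}$ in Theorem \ref{norming}(II) gives back \cite[Theorem 3.3]{B24}. Here are three instances of (\ref{tau}):
\[
\begin{array}{ll}
\zeta_n=n^{-r},\ r>0: & \tau_n\asymp n^{1/(r+1)};\\[2pt]
\zeta_n=\exp(-n^r),\ 0<r<1: & \tau_n\asymp(\log n)^{(1-r)/r};\\[2pt]
\zeta_n=\exp(-n/\log(n+1)):\quad & \tau_n\sim\log\log n.
\end{array}
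\]
\end{remark}

\section{Background on the partial limit distributions}
\label{sc4}

\begin{notations}
\label{nt4.1}
Let $T_1,T_2,\dots$ be independent exponential variables with mean $1$, independent of $\xi$. Let $\Gamma_n:=T_1+\dots+T_n$ and $\Gamma_0:=0$. Put $Y_s:=\xi_k$ for $\Gamma_{k-1}\le s<\Gamma_k$. Then $Y$ is a stationary Markov process with semigroup $e^{-s\Delta}$. For real $\ell>0$ define
\[
J_\ell(g):=\int_0^\ell g(Y_s)\,ds.
\]
For bounded real $g$ and $w\in L^2(\pi)$, the Feynman--Kac formula reads
\begin{equation}
\label{FK}
\E\bigl[e^{itJ_s(g)}w(Y_s)\,\big|\,Y_0\bigr]=\bigl(e^{-s(\Delta-itg)}w\bigr)(Y_0).
\end{equation}
In particular, $e^{-s(\Delta-itg)}$ is a contraction of $L^2$ and of $L^\infty$.
\end{notations}

\begin{lemma}
\label{poisson}
Suppose $g\in L^2(\pi)$ is real, $\ell>0$, and $n=\lceil\ell\rceil$. Then
\[
\E|J_\ell(g)-S_ng|\le3n^{1/2}\|g\|_2,\qquad \|J_\ell(g)\|_2\le\ell\|g\|_2,\qquad \E J_\ell(\Delta g)^2\le2\ell\,\cE(g).
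\]
\end{lemma}

\begin{proof}
The variable $J_{\Gamma_n}(g)-S_ng=\sum_{k=1}^n(T_k-1)g(\xi_k)$ has second moment $n\|g\|_2^2$. Given the $T_k$, each $Y_s$ has law $\pi$. Hence
\[
\E|J_{\Gamma_n}(g)-J_\ell(g)|\le\|g\|_1\,\E|\Gamma_n-\ell|\le(n^{1/2}+1)\|g\|_1 .
\]
This gives the first bound. The second is Minkowski's inequality. The third follows from the spectral theorem, because its left side is $2\int_0^\ell(\ell-s)\langle e^{-s\Delta}\Delta g,\Delta g\rangle\,ds$.
\end{proof}

\begin{notations}
\label{nt4.3}
Let $g$ be bounded and real, $\ell>0$, and $t\in\R$. We always write $\lambda:=1/\ell$ and $A:=\lambda+\Delta$. Define
\[
u_t:=\lambda(A-itg)^{-1}1,\qquad R(t):=\pi(u_t),\qquad \psi(t):=\frac1{R(t)}-1.
\]
We say that these objects ``belong to'' $(\ell,g)$. By (\ref{FK}), $R$ is the characteristic function of $J(g)$ at an independent exponential time with mean $\ell$. A similar device, with a geometric time, is used in \cite{BRZ}.
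\end{notations}

\begin{lemma}
\label{res}
(a) One has $|u_t|\le1$ and $\cE(u_t)\le\lambda$, and hence $\|u_t-R(t)\|_2\le\omega(\lambda)$. Also $R(t)\ne0$ and $\re\psi(t)\ge0$.

(b) If $u'$ and $R'$ belong to $(\ell,g')$, then
\[
R'(t')-R(t)=i\ell\,\pi\bigl((t'g'-tg)\,u_tu'_{t'}\bigr).
\]
In particular, $R(t)-1=it\ell\,\pi(gu_t)$.

(c) There is a probability measure $m$ on $\R$ with $R(t)=\int(1-itx)^{-1}m(dx)$. Hence $R$ is continuous, $R(-t)=\overline{R(t)}$, $\re R$ is nonincreasing on $[0,\infty)$, and
\[
\re R(t)\ge\min\{1,t_0^2/t^2\}\,\re R(t_0)\quad\text{for }t,t_0\ne0.
\]

(d) One has $\bigl|\E e^{itJ_\ell(g)}-e^{-\psi(t)}\bigr|\le2\,\omega(\lambda)\,|1+\psi(t)|^2$.

(e) Suppose the chain is strongly ergodic, $\ell_j\to\infty$, $\psi_j$ belongs to $(\ell_j,g_j)$, and $J_{\ell_j}(g_j)\Rightarrow\mu$. Then for each $t$, the sequence $\psi_j(t)$ is bounded and $e^{-\psi_j(t)}\to\hat\mu(t)$.
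\end{lemma}

\begin{proof}
Write $u$, $R$, $\psi$ for $u_t$, $R(t)$, $\psi(t)$, and put $G:=\Delta-itg$.

(a) Since $u=\int_0^\infty\lambda e^{-\lambda s}e^{-sG}1\,ds$, one has $|u|\le1$. Take the inner product of the equation $(A-itg)u=\lambda$ with $u$. The real part is $\lambda\|u\|_2^2+\cE(u)=\lambda\re R$. Hence $\cE(u)\le\lambda$, $\re R>0$, and $\re R\ge|R|^2$. The last inequality says $\re\psi\ge0$.

(b) Subtract $\lambda R=\pi(u\,(A-it'g')u')$ from $\lambda R'=\pi(u'\,(A-itg)u)$, and use the symmetry of $A$. For the special case, note that $u_0=1$.

(c) The operator $B:=A^{-1/2}gA^{-1/2}$ is bounded and self-adjoint, and $A^{-1/2}1=\lambda^{-1/2}$. So $R(t)=\langle(I-itB)^{-1}1,1\rangle$. Let $m$ be the spectral measure of the function $1$ for $B$. The rest follows from $\re(1-itx)^{-1}=(1+t^2x^2)^{-1}$.

(d) One has $\ell Gu=1-u$, so $(\ell G-\psi)u=(R-u)/R$. Differentiating $e^{-s\ell G}e^{-(1-s)\psi}u$ for $s\in[0,1]$, we get
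\[
\|e^{-\ell G}u-e^{-\psi}u\|_2\le\omega(\lambda)/|R|.
\]
Also $|\pi(e^{-\ell G}u)-R\,\pi(e^{-\ell G}1)|\le\omega(\lambda)$. Combine these two bounds, divide by $|R|\le1$, and apply (\ref{FK}).

(e) By tightness there is $t_0>0$ such that $|\E e^{itJ_{\ell_j}(g_j)}-1|\le1/8$ for all $j$ and all $t\in[0,t_0]$. If $|z|=1/2$, then $|e^{-z}-1|>1/4$. So by (d), for large $j$ the continuous function $|\psi_j|$ omits the value $1/2$ on $[0,t_0]$. As $\psi_j(0)=0$, it follows that $|\psi_j(t_0)|<1/2$, and then $\re R_j(t_0)\ge4/9$. By (c), $\psi_j(t)$ is bounded for every $t$. Now apply (d) again.
\end{proof}

The next lemma allows one to add an independent normal component to a limit.

\begin{lemma}
\label{gauss}
Suppose the chain is strongly ergodic, $\ell_j\to\infty$, the $g_j$ are bounded and real, $\ell_j\|g_j\|_2^2\to0$, and $J_{\ell_j}(g_j)\Rightarrow\mu$. Then for every bounded real $w$,
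\[
J_{\ell_j}(g_j+\ell_j^{-1/2}\Delta w)\ \Rightarrow\ \mu*N(0,2\cE(w)).
\]
\end{lemma}

\begin{proof}
Fix $t$ and omit the indices $j$ and $t$. Let $u,R,\psi$ belong to $(\ell,g)$, and let $u',R',\psi'$ belong to $(\ell,g+\lambda^{1/2}\Delta w)$. Put $z:=u-R$ and $z':=u'-R'$. Both tend to $0$ in $L^2$. By Lemma \ref{res}(b),
\[
R'-R=it\ell^{1/2}\cE(uu',w)=it\ell^{1/2}\bigl[R'\cE(u,w)+R\,\cE(u',w)+\cE(zz',w)\bigr].
\]
Since $\Delta u=\lambda(1-u)+itgu$, one has $\cE(u,w)=o(\lambda^{1/2})$. In the same way,
\[
\cE(u',w)=it\lambda^{1/2}\pi(u'w\Delta w)+o(\lambda^{1/2})=it\lambda^{1/2}R'\cE(w)+o(\lambda^{1/2}).
\]
Finally $|\nabla(zz')|\le|z(\xi_1)||\nabla z'|+|z'(\xi_0)||\nabla z|$, so
\[
|\cE(zz',w)|\le\|w\|_\infty(\|z\|_2+\|z'\|_2)(2\lambda)^{1/2}=o(\lambda^{1/2}).
\]
Thus $R'-R=-t^2\cE(w)RR'+o(1)$. By Lemma \ref{res}(e), $1/R=1+\psi$ is bounded. Dividing by $R$ gives $R'(1+\psi+t^2\cE(w))=1+o(1)$, that is, $\psi'=\psi+t^2\cE(w)+o(1)$. Lemma \ref{res}(d)(e) finishes the proof.
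\end{proof}

\section{The ``building block'' functions}
\label{sc5}

In \cite{B24}, exponential jumps come from the holding times of states that are left very slowly. A general chain need not have such states. We use instead the classical fact that the additive functional of an equilibrium measure has an exponential law. An equilibrium density may be much too concentrated to have a small norm. The task is to find sets whose equilibrium densities can be spread out without changing the limit law.

\begin{notations}
\label{nt5.1}
\textbf{Part 1. The norm.} Fix a moment function $\Phi$. If $x=\Phi^{-1}(1/v)$, then $H(v)/v=x$ and $H(v)^2/v=x^2/\Phi(x)$. Therefore
\begin{equation}
\label{H}
H(v)/v\ \text{is nonincreasing},\qquad H(v)^2/v\ \text{is nondecreasing},\qquad H(1)=1.
\end{equation}
So $H$ is nondecreasing, $v\le H(v)\le v^{1/2}$, and $H(v/M)\ge H(v)/M$ for $M\ge1$. We also have
\begin{align}
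\label{O1}
&\|g\|_2\le2\|g\|_\Phi;\\
\label{O2}
&\|g\|_\Phi\le v/H(v)\quad\text{if }|g|\le1\text{ and }\|g\|_1\le v\le1;\\
\label{O3}
&\pi(|g|1_F)\le\|g\|_\Phi\,H(\pi(F))\quad\text{for every set }F.
\end{align}
These follow respectively from $x^2\le1+\Phi(x)$, from $\Phi(|g|x)\le|g|\Phi(x)$, and from Jensen's inequality on $F$.
\medskip

\textbf{Part 2. Capacities.} For $\lambda>0$ put $A:=\lambda+\Delta$ as before, and $\cE_\lambda(z):=\langle Az,z\rangle$. For a set $F$, let $\sigma_F:=\inf\{k\ge0:\xi_k\in F\}$ and define
\[
h_{\lambda,F}(x):=\E[(1+\lambda)^{-\sigma_F}\mid\xi_0=x],\qquad e_{\lambda,F}:=Ah_{\lambda,F},\qquad C_\lambda(F):=\pi(e_{\lambda,F}).
\]
Write $h$ and $e$ for these two functions. Then $0\le h\le1$, and $h=1$ on $F$. By the Markov property, $e=(1+\lambda-Ph)1_F\ge0$. Hence
\begin{equation}
\label{cap}
C_\lambda(F)=\lambda\pi(h)=\cE_\lambda(h).
\end{equation}
If a real function $z$ is at least $1$ on $F$, then $C_\lambda(F)\le\langle Ah,z\rangle$. The Cauchy--Schwarz inequality then gives Dirichlet's principle:
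\begin{equation}
\label{dir}
C_\lambda(F)\le\cE_\lambda(z).
\end{equation}
For $F'\subset F$, symmetry gives $\pi(e_{\lambda,F}h_{\lambda,F'})=\pi(h_{\lambda,F}e_{\lambda,F'})=C_\lambda(F')$. So
\begin{equation}
\label{incr}
C_\lambda(F)-C_\lambda(F')=\pi\bigl(e_{\lambda,F}\,(1-h_{\lambda,F'})\bigr).
\end{equation}
Both factors on the right are nonnegative and nondecreasing in $\lambda$.
\medskip

\textbf{Part 3. The time scale of a set.} Fix $p\in(0,1)$ for the rest of this section. Suppose $0<\pi(F)<p$. By ergodicity $\sigma_F<\infty$ a.s. So $\pi(h_{\lambda,F})$ decreases continuously and strictly from $1$ to $\pi(F)$ as $\lambda$ goes from $0$ to $\infty$. Let $\lambda(F)$ be the value at which it equals $p$, and put
\[
c(F):=C_{\lambda(F)}(F)=p\,\lambda(F).
\]
If $F'\subset F$ and $\pi(F')>0$, then $\lambda(F')\le\lambda(F)$.
\end{notations}

\begin{definition}
\label{solid}
For $\lambda,\theta>0$, a set $F$ is ``$(\lambda,\theta)$-solid'' if
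\[
C_\lambda(F)-C_\lambda(F')\le\theta\,\pi(F\setminus F')\quad\text{for all }F'\subset F.
\]
Taking $F'=\emptyset$ shows that then $C_\lambda(F)\le\theta$. By (\ref{incr}), such a set is also $(\lambda',\theta)$-solid for every $\lambda'\in(0,\lambda]$.
\end{definition}

\begin{lemma}
\label{sets}
Suppose the chain is strongly ergodic and \W\ fails. Then for every $\eps>0$ there exist a set $F$ with $0<\pi(F)<p$ and a number $\theta>0$ such that $F$ is $(\lambda(F),\theta)$-solid and
\[
c(F)\le72\,\eps\,H\bigl(c(F)/\theta\bigr)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps$ is so small that $\omega(\eps)^2\le p/4$.
\smallskip

\textbf{Step A. A set of small capacity.} This step is Maz'ya's truncation argument \cite{Mazya}. Since \W\ fails, there is a real $w$ with $|w|\le1$, $V:=\var w>0$, and $\cE(w)<\eps H(V)^2/1536$. Let $m$ be a median of $w$. Changing the sign of $w$ if necessary, we may assume that $z:=(w-m)^+$ satisfies $\|z\|_2^2\ge V/2$. For $k\in\N$ put
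\[
z_k:=\min\{(2^kz-1)^+,1\},\qquad D_k:=\{z_k=1\}=\{z\ge2^{1-k}\}.
\]
Since $\sum_k2^{-k}|\nabla z_k|\le|\nabla w|$ and $0\le z\le2$, we have
\[
\sum_k4^{-k}\cE(z_k)\le\cE(w),\qquad V/2\le\|z\|_2^2\le16\sum_k4^{-k}\pi(D_k).
\]
The indices with $\pi(D_k)<V/32$ contribute at most $V/6$ to the last expression. So the sum of $4^{-k}\pi(D_k)$ over the other indices is at least $V/48$. For those indices, (\ref{H}) gives $H(\pi(D_k))^2\ge\pi(D_k)H(V)^2/(32V)$. As $32\cdot48=1536$, one of them must satisfy
\[
\cE(z_k)<\eps H(\pi(D_k))^2\le\eps.
\]

Put $F_0:=D_k$ for that index. The function $z_k$ vanishes on a set of measure at least $1/2$. Hence $\cE(z_k)>0$ and
\[
0<\pi(F_0)\le\|z_k\|_2^2\le2\var z_k\le p/2.
\]
For $\lambda:=2\cE(z_k)/p$, eqs.\ (\ref{cap}) and (\ref{dir}) give $\pi(h_{\lambda,F_0})\le\|z_k\|_2^2+\cE(z_k)/\lambda\le p$. Thus $\lambda(F_0)\le\lambda$, and
\begin{equation}
\label{F0}
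c(F_0)\le2\eps H(\pi(F_0))^2.
\end{equation}

\textbf{Step B. Solid subsets.} We claim that for any $\lambda,\theta>0$, every set $B$ has a $(\lambda,\theta)$-solid subset $B^*$ with $\pi(B\setminus B^*)\le C_\lambda(B)/\theta$.

Put $Q(D):=C_\lambda(D)-\theta\pi(D)$. Starting from $B_0:=B$, choose $B_{k+1}\subset B_k$ with
\[
Q(B_{k+1})\le\min\Bigl\{Q(B_k),\ 2^{-k}+\inf_{D\subset B_k}Q(D)\Bigr\}.
\]
Let $B^*:=\bigcap_kB_k$. Capacity is monotone by (\ref{incr}), so $Q(B^*)\le\lim_kQ(B_k)$. Hence $Q(B^*)\le Q(D)$ for all $D\subset B^*$, which is solidity. Also $Q(B^*)\le Q(B)$, which gives the bound on $\pi(B\setminus B^*)$.
\smallskip

\textbf{Step C. The choice of $\theta$.} Put $v_0:=\pi(F_0)$ and $\theta_k:=2^{1-k}c(F_0)/v_0$ for $k\ge0$. Given $F_k$ of positive measure, use Step B to choose a $(\lambda(F_k),\theta_k)$-solid set $F_{k+1}\subset F_k$ with
\begin{equation}
\label{loss}
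\pi(F_k\setminus F_{k+1})\le c(F_k)/\theta_k.
\end{equation}
Stop if $\pi(F_{k+1})=0$. Otherwise, by Definition \ref{solid}, $F_{k+1}$ is $(\lambda(F_{k+1}),\theta_k)$-solid and $c(F_{k+1})\le\theta_k$.

If the recursion never stops, then $\lambda(F_k)\to0$. In that case $\bigcap_kF_k$ is a null set, since otherwise $\lambda(F_k)\ge\lambda(\bigcap_iF_i)>0$ for all $k$. So in either case the left sides of (\ref{loss}) add up to $v_0$.

The right side of (\ref{loss}) is $v_0/2$ for $k=0$. For $k\ge1$ it is $2v_k$, where $v_k:=c(F_k)/\theta_{k-1}\le1$. Hence $\sum_{k\ge1}v_k\ge v_0/4$, and some $k\ge1$ satisfies $v_k\ge v_0/(8k^2)$. For this $k$, by (\ref{H}) and (\ref{F0}),
\[
\frac{c(F_k)}{H(v_k)^2}=\theta_{k-1}\frac{v_k}{H(v_k)^2}\le\theta_{k-1}\frac{8k^2v_0}{H(v_0)^2}=2^{5-k}k^2\,\frac{c(F_0)}{H(v_0)^2}\le36\cdot2\eps.
\]
Take $F:=F_k$ and $\theta:=\theta_{k-1}$.
\end{proof}

\begin{lemma}
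\label{smooth}
Suppose $F$ is $(\lambda,\theta)$-solid, $c:=C_\lambda(F)>0$, $h:=h_{\lambda,F}$, and $0<\delta<1$. Then there is a function $y$ with $0\le y\le1$ such that
\[
\cE_\lambda(h-y)\le2\delta c\qquad\text{and}\qquad\|Ay\|_\Phi\le\frac{c}{\delta^2H(c/\theta)}.
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\theta/\delta^2$, $y:=\kappa(\kappa+A)^{-1}h$, and $w:=h-y$. Then
\[
Ay=\kappa w=\kappa(\kappa+A)^{-1}e_{\lambda,F}.
\]
The operator $(\kappa+A)^{-1}=\sum_{k\ge0}(1+\kappa+\lambda)^{-k-1}P^k$ preserves positivity. Hence $0\le y\le h\le1$, $0\le Ay\le\kappa$, and $\pi(Ay)=\lambda\pi(y)\le c$. Apply (\ref{O2}) to $Ay/\kappa$ with $v=c/\kappa$. This gives $\|Ay\|_\Phi\le c/H(\delta^2c/\theta)$, and the second assertion follows from (\ref{H}).

For the first assertion, let $F':=\{x\in F:w(x)\le\delta\}$. By solidity and Chebyshev's inequality,
\[
C_\lambda(F')\ge c-\theta\|w\|_2^2/\delta^2=c-\kappa\|w\|_2^2.
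\]
Since $y\ge1-\delta$ on $F'$, eq.\ (\ref{dir}) gives
\[
\cE_\lambda(y)\ge(1-\delta)^2C_\lambda(F')\ge(1-2\delta)c-\kappa\|w\|_2^2.
\]
Finally, $\langle Ay,w\rangle=\kappa\|w\|_2^2$, so
\[
c=\cE_\lambda(y+w)=\cE_\lambda(y)+2\kappa\|w\|_2^2+\cE_\lambda(w)\ge(1-2\delta)c+\cE_\lambda(w).\qedhere
\]
\end{proof}

The functions $\Delta y_j$ in the next lemma are the building blocks.

\begin{lemma}
\label{blocks}
Suppose the chain is strongly ergodic and \W\ fails. Then there exist numbers $\ell_j\to\infty$ and functions $y_j$ with $0\le y_j\le1$ such that

\noindent(1) $\ell_j\|\Delta y_j\|_\Phi^2\to0$;

\noindent(2) $\ell_j\,\cE(y_j)\to p(1-p)$; and

\noindent(3) $J_{\ell_j}(\Delta y_j)\Rightarrow\mu_{0,\,p/(1-p),\,1-p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{sets}, there are $(\lambda_j,\theta_j)$-solid sets $F_j$, with $\lambda_j=\lambda(F_j)$ and $c_j=p\lambda_j$, such that the numbers $\eps_j:=c_j/H(c_j/\theta_j)^2$ are less than $1$ and tend to $0$. Since $c_j\le\eps_j$, we have $\ell_j:=1/\lambda_j\to\infty$. Write $h_j:=h_{\lambda_j,F_j}$ and $e_j:=e_{\lambda_j,F_j}$. Let $y_j$ be given by Lemma \ref{smooth} with $\delta_j:=\eps_j^{1/5}$. Then
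\[
\ell_j\|(\lambda_j+\Delta)y_j\|_\Phi^2\le p\,\eps_j/\delta_j^4\to0\qquad\text{and}\qquad\ell_j\|\lambda_jy_j\|_\Phi^2\le\lambda_j\to0.
\]
This proves (1).

Next, $\ell_j\cE(h_j-y_j)\le2\delta_jp\to0$. By the last bound in Lemma \ref{poisson}, it therefore suffices to prove (2) and (3) with $h_j$ in place of $y_j$. Now $\pi(h_j)=p$ and $\cE(h_j)\le c_j\to0$. By strong ergodicity, $h_j\to p$ in $L^2$. So (\ref{cap}) gives $\ell_j\cE(h_j)=p-\|h_j\|_2^2\to p-p^2$, which is (2).

Since $e_jh_j=e_j$, the function $u:=1+\frac{it}{1-it}h_j$ solves $(\lambda_j+\Delta-ite_j)u=\lambda_j$. Hence the functions belonging to $(\ell_j,e_j)$ are exactly
\[
R(t)=1+\frac{itp}{1-it},\qquad\psi(t)=\frac{-itp}{1-it(1-p)}=-itp+\frac p{1-p}\cdot\frac{t^2(1-p)^2}{1-it(1-p)}.
\]
By Lemma \ref{res}(d) and (\ref{mu}), $J_{\ell_j}(e_j)-p\Rightarrow\mu_{0,\,p/(1-p),\,1-p}$. Finally,
\[
J_{\ell_j}(\Delta h_j)=J_{\ell_j}(e_j)-p-\lambda_jJ_{\ell_j}(h_j-p),
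\]
and the last term has $L^2$ norm at most $\|h_j-p\|_2\to0$. This proves (3).
\end{proof}

\section{Other preliminaries}
\label{sc6}

\begin{notations}
\label{nt6.1}
(A) For $f\in L^2_0$ and $n\in\N$, let $f_n$ be obtained by truncating $f$ and subtracting the mean, with the truncation level so high that $\|f_n-f\|_2\le1/n$. Then $\|f_n\|_\Phi\le2\|f\|_\Phi$, and by Lemma \ref{poisson},
\begin{equation}
\label{trunc}
\E|J_n(f_n)-S_nf|\le3n^{1/2}\|f\|_2+1.
\end{equation}

(B) Call a law $\mu$ ``attainable'' if there exist bounded centered $g_j$ and numbers $\ell_j\to\infty$ with
\[
\ell_j\|g_j\|_\Phi^2\to0\qquad\text{and}\qquad J_{\ell_j}(g_j)\Rightarrow\mu.
\]
By Lemma \ref{poisson} and (\ref{O1}), the last condition can be replaced by $S_{n_j}g_j\Rightarrow\mu$, where $n_j:=\lceil\ell_j\rceil$. The attainable laws form a weakly closed set, by a diagonal argument.
\end{notations}

\begin{lemma}
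\label{dissipation}
Suppose $f\in L^2_0$ and $\|f\|_{-1}=\infty$. Then $\E\exp(itn^{-1/2}J_n(f_n))\to0$ for every $t\ne0$, and (\ref{diss}) holds.
\end{lemma}

\begin{proof}
Fix $t\ne0$. Put $G_n:=\Delta-itn^{-1/2}f_n$ and $v_{n,s}:=e^{-sG_n}1$. Then $|v_{n,s}|\le1$ and $\frac d{ds}\|v_{n,s}\|_2^2=-2\cE(v_{n,s})$. So there is $s_n\in[n/2,n]$ such that $z_n:=v_{n,s_n}$ satisfies $\cE(z_n)\le1/n$. The characteristic function in question is $\pi(v_{n,n})$, whose modulus is at most $\|z_n\|_2$. We show that $\|z_n\|_2\to0$.

One has $n^{1/2}G_nz_n=-it\,e^{-s_nG_n}f_n$. For fixed $r$, eq.\ (\ref{FK}) and dominated convergence give $e^{-rG_n}f\to e^{-r\Delta}f$ in $L^2$. Since the semigroups are contractive,
\[
\limsup_nn^{1/2}\|G_nz_n\|_2\le|t|\,\|e^{-r\Delta}f\|_2.
\]
Letting $r\to\infty$, we get $n^{1/2}\|G_nz_n\|_2\to0$.

Let $w$ be bounded and real with $\cE(w)\le1$. In the identity $\nabla(wz_n)=w(\xi_1)\nabla z_n+z_n(\xi_0)\nabla w$, the first term contributes a real number to $\cE(z_n,wz_n)$. Hence $|\im\cE(z_n,wz_n)|\le n^{-1/2}$. Taking imaginary parts in
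\[
\langle G_nz_n,wz_n\rangle=\cE(z_n,wz_n)-itn^{-1/2}\pi(f_nw|z_n|^2),
\]
we obtain $|t|\,|\pi(fw|z_n|^2)|\le1+o(1)$. Now $\cE(|z_n|^2)\le4/n$, so (\ref{weak}) gives $\pi(fw|z_n|^2)=\pi(fw)\|z_n\|_2^2+o(1)$. Thus
\[
|t|\,|\pi(fw)|\limsup_n\|z_n\|_2^2\le1.
\]
Since $|\pi(fw)|$ can be arbitrarily large, $\|z_n\|_2\to0$.

Esseen's inequality \cite[Chapter III]{Petrov} states that
\[
\sup_r\bbP(|Z-r|\le b)\le Mb\int_{-1/b}^{1/b}|\E e^{itZ}|\,dt
\]
for every random variable $Z$ and $b>0$, with an absolute constant $M$. It gives (\ref{diss}) with $J_n(f_n)$ in place of $S_nf$. That property is preserved when a tight sequence is added to $n^{-1/2}J_n(f_n)$. So (\ref{diss}) itself follows from (\ref{trunc}).
\end{proof}

The use of Baire category to produce partial limit laws goes back to Voln\'y \cite{Volny}, who treated functions on a dynamical system.

\begin{lemma}
\label{baire}
Suppose the $g_j$ are bounded and centered, $n_j\to\infty$, and $S_{n_j}g_j\Rightarrow\mu$. Suppose $b_j/n_j^{1/2}\to\infty$ and $b_j\|g_j\|_\Phi\to0$. Then for generic $f\in\X_\Phi$, a subsequence of $S_{n_j}f/b_j$ converges in distribution to $\mu$.
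\end{lemma}

\begin{proof}
Let $U_k$ be the set of $f\in\X_\Phi$ such that, for some $j\ge k$, the L\'evy distance from the law of $S_{n_j}f/b_j$ to $\mu$ is less than $1/k$. This set is open, and it suffices to show that it is dense.

For bounded centered $f$, the averages $r^{-1}\sum_{i<r}P^if$ are uniformly bounded and tend to $0$ in $L^1$. By (\ref{O2}) they tend to $0$ in $\X_\Phi$, since $v/H(v)\to0$ as $v\to0$. So by (\ref{cob}), the functions $\Delta w$ with $w$ bounded and real are dense in $\X_\Phi$. For such a $w$, Lemma \ref{poisson} shows that $S_{n_j}(\Delta w)/b_j\to0$ in probability. Hence $\Delta w+b_jg_j$ lies in $U_k$ for large $j$, and it converges to $\Delta w$.
\end{proof}

\begin{lemma}
\label{inj}
A generic $f\in\X_\Phi$ is one-to-one on a set of $\pi$-measure $1$.
\end{lemma}

\begin{proof}
Put $\eta(x):=\arctan x$. Let $U_k$ be the set of $f\in\X_\Phi$ such that $\|\Psi\circ f-\eta\|_1<1/k$ for some Lipschitz function $\Psi$. This set is open. Choose a simple $\eta_0$ with $\|\eta_0-\eta\|_1<1/k$. If $g$ is centered and simple and $\eps>0$ is small, then the value of the simple function $g+\eps(\eta_0-\pi(\eta_0))$ determines the value of $\eta_0$. So that function lies in $U_k$, and $U_k$ is dense. If $f\in\bigcap_kU_k$, then $\eta$ is $\pi$-a.e.\ equal to a Borel function of $f$.
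\end{proof}

The idea of the next proof, that almost invariant sets become independent, is familiar from \cite{JS}.

\begin{lemma}
\label{all}
If the chain is not strongly ergodic, then every law is attainable.
\end{lemma}

\begin{proof}
There are $\eps>0$ and real $u_j$ with $|u_j|\le1$, $\cE(u_j)\to0$ and $\var u_j\ge\eps$. Then
\[
\int_{-1}^1\cE(1_{\{u_j>s\}})\,ds=\tfrac12\E|\nabla u_j|\to0,
\]
\[
\int_{-1}^1\var1_{\{u_j>s\}}\,ds=\tfrac12\iint|u_j(x)-u_j(y)|\,\pi(dx)\pi(dy)\ge\eps/2 .
\]
The levels $s$ with $\var1_{\{u_j>s\}}\ge\eps/8$ thus form a set of Lebesgue measure at least $\eps$. Choosing suitable levels and passing to a subsequence, we get sets $F_j$ with $\cE(1_{F_j})\to0$ and $\pi(F_j)\to p\in(0,1)$.

By (\ref{weak}), $\pi(F_j\cap D)\to p\,\pi(D)$ for each fixed $D$. So for any $k$ we can select, one after another, $k$ of these sets such that the values $\cE(1_{F_j})$ are as small as we like and the joint law of the indicators is as close as we like to that of $k$ independent Bernoulli($p$) variables. The atoms of the latter law are uniformly small for large $k$.

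Now let $\mu$ have finite support and mean $0$. By grouping atoms, we obtain functions $w_j$ with values in the support of $\mu$, whose laws under $\pi$ converge to $\mu$, such that $\bbP(w_j(\xi_1)\ne w_j(\xi_0))\le j^{-2}$. Put $g_j:=(w_j-\pi(w_j))/j$. Then $j\|g_j\|_\Phi^2\to0$, and $S_jg_j=w_j(\xi_1)-\pi(w_j)$ with probability at least $1-1/j$. So $\mu$ is attainable. Such laws $\mu$ are weakly dense, because a mean can be corrected by a small mass placed far away.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sc7}

Part (II) is proved in Steps 1 and 2, and Part (I) in Steps 3 and 4.
\medskip

\textbf{Step 1. If \W\ fails, then every $\mu_{s,a,x}$ is attainable.}
By Lemma \ref{all}, we may assume that the chain is strongly ergodic. We may also assume $a>0$, since $\mu_{s,0,x}=\mu_{s,1,0}$. Apply Lemma \ref{blocks} with $p:=a/(1+a)$, and put $g_j:=x(1-p)^{-1}\Delta y_j$. Then $\ell_j\|g_j\|_\Phi^2\to0$ and $J_{\ell_j}(g_j)\Rightarrow\mu_{0,a,x}$.

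For large $k$ put $w_k:=(s/\cE(y_k))^{1/2}y_k$. Then $\cE(w_k)=s$, and $\|\Delta w_k\|_\Phi\to0$ by Lemma \ref{blocks}(1)(2). Let $g_{j,k}:=g_j+\ell_j^{-1/2}\Delta w_k$. For each fixed $k$, Lemma \ref{gauss} gives $J_{\ell_j}(g_{j,k})\Rightarrow\mu_{s,a,x}$ as $j\to\infty$. Also
\[
\limsup_j\ell_j^{1/2}\|g_{j,k}\|_\Phi\le\|\Delta w_k\|_\Phi.
\]
Choosing $j=j(k)$ large enough, we see that $\mu_{s,a,x}$ is attainable.
\medskip

\textbf{Step 2. Proof of Part (II).}
Take a countable weakly dense subset of the set of attainable laws. For each $\mu$ in it, take $g_j$ and $n_j$ as in Notations \ref{nt6.1}(B). Since $n_j^{1/2}\|g_j\|_\Phi\to0$, there exist numbers $b_j$ as required in Lemma \ref{baire}. Intersect the countably many resulting dense $G_\delta$ sets with the one from Lemma \ref{inj}.

Any $f$ in this intersection satisfies (i). Its partial limit laws without centering form a closed set, so they include all attainable laws. Step 1 and Lemma \ref{all} now give (iii) and (iv). Since $f$ has a non-normal partial limit law, $\|f\|_{-1}=\infty$. Lemma \ref{dissipation} gives (ii).
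\medskip

\textbf{Step 3. A consequence of \W.}
From now on suppose (\ref{WPhi}) holds. Then the chain is strongly ergodic. We claim that there is a constant $M$ such that
\begin{equation}
\label{quad}
\pi\bigl(|g|\,|u-\pi(u)|^2\bigr)\le M\|g\|_\Phi\,\cE(u)^{1/2}\quad\text{for all bounded $g$ and all $|u|\le1$}.
\end{equation}
It is enough to treat real $u$. Let $m$ be a median of $u$, and put $d:=(\cE(u)/c_0)^{1/2}$. For $s>0$, the function $z:=\min\{(u-m)^+/s,1\}$ satisfies $\var z\ge\frac12\pi(u\ge m+s)$ and $\cE(z)\le\cE(u)/s^2$. So (\ref{H}) and (\ref{WPhi}) give $H(\pi(u\ge m+s))\le2d/s$. The same bound holds for the set $\{u\le m-s\}$. By (\ref{O3}),
\[
\pi\bigl(|g|(u-m)^2\bigr)=\int_0^22s\,\pi\bigl(|g|1_{\{|u-m|\ge s\}}\bigr)\,ds\le16\,d\,\|g\|_\Phi.
\]
Also $(m-\pi(u))^2\le\var u\le H(\var u)\le d$ and $\|g\|_1\le\|g\|_\Phi$. This proves (\ref{quad}).
\medskip

\textbf{Step 4. Proof of Part (I).}
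By Remark \ref{KV}, we may assume $\|f\|_{-1}=\infty$. Let $R_n^*$ belong to $(n,f_n)$. For each $t>0$ we have $R_n^*(tn^{-1/2})\to0$, since otherwise Lemma \ref{res}(d) would contradict Lemma \ref{dissipation}. By Lemma \ref{res}(c), for large $n$ there is therefore a number $b_n>0$ with $\re R_n^*(1/b_n)=1/2$, and $b_n/n^{1/2}\to\infty$.

Put $g_n:=f_n/b_n$, so that $n^{1/2}\|g_n\|_\Phi\to0$. Let $u_t$, $R$, $\psi$ belong to $(n,g_n)$; we omit the index $n$. Since $\re R(1)=1/2$, Lemma \ref{res}(c) shows that $\psi(t)$ is bounded in $n$ for each $t$. Fix $t\ne0$. By (\ref{quad}), Lemma \ref{res}(a) and the Cauchy--Schwarz inequality,
\[
n\,\pi\bigl(g_n(u_t-R(t))(u_1-R(1))\bigr)\to0.
\]
Since $\pi(g_n)=0$, both identities in Lemma \ref{res}(b) now yield
\begin{align*}
R(t)-R(1)&=i(t-1)\,n\,\bigl[R(1)\pi(g_nu_t)+R(t)\pi(g_nu_1)\bigr]+o(1)\\
&=-(t-1)R(t)R(1)\bigl[\psi(t)/t+\psi(1)\bigr]+o(1).
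\end{align*}
Divide by $R(t)R(1)$. The left side becomes $\psi(1)-\psi(t)$, and the equation simplifies to
\[
\psi(t)=t^2\psi(1)+o(1).
\]
The case $t=-1$ shows that $\im\psi(1)\to0$. As $\re R(1)=1/2$, it follows that $\psi(1)\to1$. By Lemma \ref{res}(d), $J_n(g_n)\Rightarrow N(0,2)$. By (\ref{trunc}), $S_nf/(2^{1/2}b_n)\Rightarrow N(0,1)$. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{rates}]
The argument is of a standard type; compare \cite{RW}. In case (a), $H(v)^2\asymp v(\log(e/v))^{-\gamma}$. In case (b), $H(v)^2=v^{2-2/q}$.

Suppose \W\ holds. By hypothesis, $I+P\ge\kappa I$ for some $\kappa>0$. For real $|u|\le1$ put $V_n:=\var P^nu$. Then
\[
V_n-V_{n+1}\ge\kappa\,\cE(P^nu)\ge\kappa c_0H(V_n)^2.
\]
Since $H$ is nondecreasing, $\int_{V_n}^1H(v)^{-2}dv\ge\kappa c_0n$ whenever $V_n>0$. So $V_n$ decays at the stated rate, uniformly in $u$. By reversibility, $\alpha(2n)\le\sup_uV_n$.

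Conversely, suppose the stated rate holds. Let $u$ be real with $|u|\le1$ and $V:=\var u>0$. If $\cE(u)>V/2$, then $\cE(u)\ge H(V)^2/2$. Otherwise apply Lemma \ref{jensen}. In case (a), choose $m=O((\log(e/V))^{1+\gamma})$ with $4\alpha(m)\le V^2/e$; then $\cE(u)\ge V\log(e/V)/(4m)$. In case (b), choose $m=O(V^{-(q-2)/q})$ with $4\alpha(m)\le V/e$; then $\cE(u)\ge V/(4m)$. In both cases (\ref{WPhi}) follows.
\end{proof}

\begin{remark}
The proof also covers bounded functions. Eqs.\ (\ref{H})--(\ref{O3}) hold for the norm $\|\cdot\|_\infty$ with $H(v)=v$. In Lemma \ref{baire}, use the uniform closure of the functions $\Delta w$ as the Banach space, and replace $g_j$ by $g_j-r_j^{-1}\sum_{k<r_j}P^kg_j$ with $r_j$ large. Omit Lemma \ref{inj}. One obtains the following. If $\cE(u)\ge c_0(\var u)^2$ for some $c_0>0$ and all real $|u|\le1$, then the conclusion of Part (I) holds for bounded $f$. Otherwise some bounded centered $f$ has properties (ii)--(iv). The corresponding rate in Corollary \ref{rates} is $\alpha(n)=O(1/n)$.
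\end{remark}

\section{Proofs of Theorems \ref{family} and \ref{norming}}
\label{sc8}

The chains used here are versions, with infinitely many states, of the three-state chains in \cite{B24}.

\begin{definition}
Let $S\subset\Z\setminus\{0\}$. For $y\in S$ let $\theta_y\in(0,1]$ and $\pi_y>0$, with $\pi_0:=1-\sum_{y\in S}\pi_y>1/2$. The ``star chain'' with these parameters has state space $S\cup\{0\}$ and transition probabilities
\[
P(y,y)=1-\theta_y,\qquad P(y,0)=\theta_y,\qquad P(0,y)=q_y:=\pi_y\theta_y/\pi_0\qquad(y\in S),
\]
and $P(0,0)=1-\sum_{y\in S}q_y>0$. It is reversible with marginal law $(\pi_y)$. It is irreducible and aperiodic, hence absolutely regular \cite[Theorem 7.7]{B07}, hence strongly ergodic. For $y\in S$ one has $\cE(1_{\{y\}})=\pi_y\theta_y$.
\end{definition}

\begin{lemma}
\label{starmix}
Refer to Notations \ref{nt3.5}. If $\sum_{y\in S}\pi_yK(2/\theta_y)\le1/16$, then the star chain satisfies $\beta(n)\le\zeta_n$ for all $n\in\N$.
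\end{lemma}

\begin{proof}
For real $m\ge0$ put $r(m):=\inf_{\tau>0}K(\tau)e^{m/\tau}$. For integers $m$ one has $r(m)\ge1/\zeta_m$. The function $\log r$ is concave and nonnegative, so $r(m+m')\le r(m)r(m')$. For $\theta\in(0,1]$, the bound $r(m)\le K(2/\theta)e^{\theta m/2}$ gives
\[
r(m)(1-\theta)^m\le K(2/\theta),\qquad\sum_{m\ge1}\theta(1-\theta)^{m-1}r(m)\le6K(2/\theta).
\]
Since $\pi_0\ge15/16$, it follows that $\sum_{y\in S}\sum_{m\ge1}q_y(1-\theta_y)^{m-1}r(m)\le1/2$.

Fix a state $x$. Put $d_n(y):=P^n(x,y)-\pi_y$ and $D_n(x):=\sum_{y\in S}|d_n(y)|$. Note that $|d_n(0)|\le D_n(x)$. For $y\in S$ one has $d_n(y)=(1-\theta_y)d_{n-1}(y)+q_yd_{n-1}(0)$. Iterating,
\[
D_n(x)\le\sum_{y\in S}|d_0(y)|(1-\theta_y)^n+\sum_{m=1}^n\sum_{y\in S}q_y(1-\theta_y)^{m-1}D_{n-m}(x).
\]
Multiply by $r(n)$ and use induction on $n$. This gives $r(n)D_n(x)\le2M_x$, where $M_x:=\sum_{y\in S}|d_0(y)|K(2/\theta_y)$. Since $\sum_x\pi_xM_x\le1/8$, we get
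\[
\beta(n)\le\sum_x\pi_xD_n(x)\le1/r(n)\le\zeta_n.\qedhere
\]
\end{proof}

\begin{lemma}
\label{starlim}
For a star chain, suppose $\ell_j\to\infty$, the $g_j$ are bounded and real, and $\|g_j\|_2\to0$. Let $\psi_j$ belong to $(\ell_j,g_j)$. Put $x_{j,y}:=g_j(y)/\theta_y$ and
\[
\chi_j(t):=-it\,\ell_j\pi(g_j)+\sum_{y\in S}\ell_j\pi_y\theta_y\,\frac{t^2x_{j,y}^2}{1-itx_{j,y}}.
\]
If for a given $t$ one of the sequences $\psi_j(t)$ and $\chi_j(t)$ is bounded, then their difference tends to $0$.
\end{lemma}

\begin{proof}
Omit $j$ and $t$, and put $G:=\Delta-itg$. Define $w(0):=1$ and $w(y):=(1-itx_y)^{-1}$ for $y\in S$. Then $Gw=0$ on $S$, and hence
\[
\pi_0\,(Gw)(0)=\pi(Gw)=-it\,\pi(gw)=\lambda\chi.
\]
Since $Gu=\lambda(1-u)$, the symmetry relation $\pi(u\,Gw)=\pi(w\,Gu)$ reads $\chi\,u(0)=\pi(w(1-u))$. Now $|w|\le1$ and $w\to1$ pointwise, while $u(0)-R\to0$ by Lemma \ref{res}(a). Thus
\[
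\chi\cdot(R+o(1))=1-R+o(1).
\]
If either $\chi$ or $\psi$ is bounded, then $R$ is bounded away from $0$, and $\chi=(1-R)/R+o(1)=\psi+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
\textbf{Step 1. The chains.} We use star chains with $S=\N$ and
\begin{equation}
\label{lac}
\pi_y\theta_y=\delta/y!\qquad(y\in\N)
\end{equation}
for some $\delta>0$.

For the first assertion, let $\theta_y\to0$ so slowly that $K(2/\theta_y)/\theta_y\le2^yK(2)$ for all $y$, and define $\pi_y$ by (\ref{lac}). If $\delta$ is small, Lemma \ref{starmix} applies. There is no spectral gap, since $\cE(1_{\{y\}})/\var1_{\{y\}}\le2\theta_y\to0$.

For the second assertion, take $\pi_y:=4^{-y}$ and $\delta:=1/11$, and define $\theta_y$ by (\ref{lac}). Then $\cE(1_{\{y\}})/(\var1_{\{y\}})^2\to0$. Since $H(v)\ge v$, condition \W\ fails for every $\Phi$.

It remains to show that under (\ref{lac}), if $f\in L^2_0$ satisfies (\ref{partial}), then $\mu$ is a translate of some $\mu_{s,a,x}$.
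\smallskip

\textbf{Step 2. A representation of $\mu$.} We may assume that $\mu$ is not normal. Then $\|f\|_{-1}=\infty$, and $b_j/n_j^{1/2}\to\infty$ by Lemma \ref{dissipation}. Since $S_nf/n$ is tight, $a_j=O(n_j+b_j)$. So $g_j:=(f_{n_j}-a_j/n_j)/b_j$ satisfies $\|g_j\|_2\to0$. By (\ref{trunc}), $J_{n_j}(g_j)\Rightarrow\mu$. By Lemmas \ref{res}(e) and \ref{starlim}, with $\ell_j=n_j$, each sequence $\chi_j(t)$ is bounded and $e^{-\chi_j(t)}\to\hat\mu(t)$.

Define
\[
k_t(x):=\frac{t^2-itx}{1-itx}=\frac{t^2(1+x^2)}{1-itx}-itx,
\]
and let $\nu_j$ be the measure that puts mass $(n_j\delta/y!)\,x_{j,y}^2/(1+x_{j,y}^2)$ at the point $x_{j,y}$, for each $y\in\N$. Then
\[
\chi_j(t)=-i\gamma_jt+\int k_t\,d\nu_j
\]
for a real number $\gamma_j$. Since $k_1\equiv1$, both $\gamma_j$ and $\nu_j(\R)$ are bounded.

For $t\ne0$, the function $k_t$ extends continuously to the compact space $\R\cup\{\infty\}$, with $k_t(\infty)=1$, and $|k_t|\le\max\{1,t^2\}$. Along a subsequence, $\gamma_j\to\gamma$ and $\nu_j\to\nu$ weakly on that space. Hence
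\begin{equation}
\label{rep}
\hat\mu(t)=\exp\Bigl(i\gamma t-\int k_t\,d\nu\Bigr)\qquad(t\ne0).
\end{equation}
Letting $t\to0$ shows that $\nu(\{\infty\})=0$.
\smallskip

\textbf{Step 3. The support of $\nu$ has at most one nonzero point.} Otherwise there are disjoint bounded open intervals $U$ and $U'$, bounded away from $0$, with positive $\nu$-measure. For large $j$ in the subsequence, $\nu_j(U)$ is then bounded away from $0$ and $\infty$. So the same is true of
\[
n_j\sum_{y:\ x_{j,y}\in U}1/y!\,.
\]
If $y_j$ is the least index in this sum, the sum lies between $1/y_j!$ and $2/y_j!$. Thus $y_j!\asymp n_j$. Likewise $y_j'!\asymp n_j$ for the corresponding index for $U'$. But $y_j\ne y_j'$ and both tend to infinity, so their factorials cannot have bounded ratios. This is a contradiction.

By (\ref{rep}) and (\ref{mu}), $\mu$ is therefore a translate of some $\mu_{s,a,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norming}]
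\textbf{Step 1. Proof of Part (I).} The chain is strongly mixing, hence ergodic and strongly ergodic. Suppose $u$ is real, $|u|\le1$, $\cE(u)\le1/n$, and $s:=n\var u\ge2$. Lemma \ref{jensen} gives $(s/4)e^{-4m/s}\le n\zeta_m$ for all $m\ge1$, and this is trivial for $m=0$. So $(s/4)K(s/4)\le n$, that is, $s\le4\tau_n$. Applying this to real and imaginary parts, we get
\[
\omega(1/n)^2\le8\tau_n/n\quad\text{for large }n.
\]

Since $\tau_n\to\infty$, we can choose bounded real $w_n$ with $\|f-\Delta w_n\|_2\to0$ and $\cE(w_n)/\tau_n\to0$. Put $g_n:=(f_n-\Delta w_n)/(n\tau_n)^{1/2}$, and let $u_t$ and $R$ belong to $(n,g_n)$. Since $g_n$ is centered, Lemma \ref{res}(a)(b) gives
\[
|R(t)-1|=|t|\,n\,\bigl|\pi\bigl(g_n(u_t-R(t))\bigr)\bigr|\le|t|\,n\,\|g_n\|_2\,\omega(1/n)\to0.
\]
By Lemma \ref{res}(d), $J_n(g_n)\to0$ in probability. By Lemma \ref{poisson}, $J_n(\Delta w_n)/(n\tau_n)^{1/2}\to0$ in $L^2$. Together with (\ref{trunc}), this proves Part (I).
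\smallskip

\textbf{Step 2. (b) implies (c), and (c) implies (a).} The first implication is trivial. Assume (c), and take $\xi=X$ and $f(x)=x-\E X_0$. The limit is not normal, so $\|f\|_{-1}=\infty$. By Lemma \ref{dissipation}, $b_n/n^{1/2}\to\infty$ along the subsequence. If $b_n/(n\tau_n)^{1/2}$ did not tend to $0$ along it, Part (I) would force the limit to be a point mass.
\smallskip

\textbf{Step 3. (a) implies (b).} Put $\eta_k:=2^{-k-3}$. From the subsequence in (a), choose $n_1<n_2<\dots$ so that
\[
\theta_k:=\frac2{\eta_k\tau_{n_k}}\le1\qquad\text{and}\qquad\frac{\theta_kb_{n_k}^2}{n_k}\le\frac1k.
\]
Take the star chain with $S=\Z\setminus\{0\}$, $\theta_{-k}:=\theta_k$, and $\pi_k:=\pi_{-k}:=1/(2n_k\theta_k)$. By (\ref{tau}),
\[
\sum_{y\in S}\pi_yK(2/\theta_y)=\sum_{k\ge1}\frac{\eta_k\tau_{n_k}}{2n_k}K(\eta_k\tau_{n_k})\le\sum_{k\ge1}\frac{\eta_k}2=\frac1{16}.
\]
So this chain is well defined, and $\beta(n)\le\zeta_n$ for all $n$ by Lemma \ref{starmix}.

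The function $g_k:=\theta_k(1_{\{k\}}-1_{\{-k\}})$ is centered, and $\|g_k\|_2^2=\theta_k/n_k$. Hence $b_{n_k}\|g_k\|_2\to0$, and so $n_k\|g_k\|_2^2\to0$. In Lemma \ref{starlim}, with $\ell_k=n_k$,
\[
\chi_k(t)=\frac12\cdot\frac{t^2}{1-it}+\frac12\cdot\frac{t^2}{1+it}=\frac{t^2}{1+t^2}.
\]
By Lemmas \ref{starlim}, \ref{res}(d) and \ref{poisson}, $S_{n_k}g_k\Rightarrow\mu_{\rm P1sL}$.

Lemmas \ref{baire} and \ref{inj}, with $\Phi(x)=x^2$, now provide a one-to-one $f\in L^2_0$ such that a subsequence of $S_{n_k}f/b_{n_k}$ converges in distribution to $\mu_{\rm P1sL}$. Then $\|f\|_{-1}=\infty$, so (\ref{diss}) holds by Lemma \ref{dissipation}. The Markov chain $X_k:=f(\xi_k)$ has all the properties in (b).
\end{proof}

\end{document}
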